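\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cgot}{\mathfrak{C}}
\newcommand{\wG}{\omega_{\mathcal G}}
\newcommand{\wFS}{\omega_{\mathcal{FS}}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}
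\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Rot}{\widetilde{\rot}}
\newcommand{\psl}{\mathrm{PSL}(2,\R)}
\newcommand{\DT}{\Rep^{\mathrm{DT}}_\alpha}
\newcommand{\DTreg}{\Rep^{\mathrm{DT},\circ}_\alpha}

\title[Action-angle coordinates by parallel transport]{Action-angle coordinates in genus zero by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deroin and Tholozan found compact components in the relative $\psl$ character varieties of a punctured sphere. Maret encoded their points by chains of hyperbolic triangles. His main theorem says that the areas and angles of a chain define an isomorphism of symplectic toric manifolds onto a complex projective space. We give a short, self-contained proof. Parallel transport along the chain turns one side of each triangle into a complex number, and after a rescaling these numbers are the homogeneous coordinates. No limit has to be studied at degenerate triangles, the isomorphism is real-analytic, and the argument applies to every pants decomposition.
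\end{abstract}

\maketitle

\section{Introduction}

The representations of the fundamental group of a punctured surface into $\psl$ with prescribed peripheral conjugacy classes form, up to conjugation, a relative character variety. It carries the Goldman symplectic form $\wG$. Take for the surface a sphere $\Sigma_n$ with $n\geq 3$ punctures, and for the peripheral classes rotations of angles $\alpha_1,\ldots,\alpha_n\in(0,2\pi)$ such that
\[
\lambda\coloneqq\alpha_1+\ldots+\alpha_n-2\pi(n-1)>0.
\]
Deroin and Tholozan \cite{DT19} showed that there is then a compact component $\DT$; the case $n=4$ goes back to Benedetto and Goldman \cite{BG99}. They identified it with $\CP^{n-3}$ through Delzant's classification. Maret \cite{Mar21} made the identification explicit. This paper gives a simpler proof of his result.

\subsection{The results}

Cut $\Sigma_n$ into a row of $n-2$ pairs of pants. A representation in $\DT$ sends the three boundary curves of each piece to rotations, whose centres span a triangle in the hyperbolic plane. The triangles $\Delta_0,\ldots,\Delta_{n-3}$ form a chain in which neighbours share a vertex. Let $a_j$ be twice the area of $\Delta_j$, let $\gamma_j$ be the angle between $\Delta_{j-1}$ and $\Delta_j$, and let $\sigma_j\coloneqq\gamma_1+\ldots+\gamma_j$. Section~\ref{sec:coordinates} has the precise definitions, including the case of triangles reduced to a point. The following are Theorems A, B and C of \cite{Mar21}.

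\begin{thmx}\label{thm:A}
The functions $a_1,\ldots,a_{n-3},\sigma_1,\ldots,\sigma_{n-3}$ are action-angle coordinates on $\DT$.
\end{thmx}

\begin{thmx}[see Theorem~\ref{thm:main}]\label{thm:B}
The map
\[
\Cgot=\big[\sqrt{a_0}:\sqrt{a_1}e^{\ii\sigma_1}:\ldots:\sqrt{a_{n-3}}e^{\ii\sigma_{n-3}}\big]\colon(\DT,\wG/\lambda)\longrightarrow(\CP^{n-3},\wFS)
\]
is an isomorphism of symplectic toric manifolds.
\end{thmx}

\begin{thmx}[see Corollary~\ref{cor:wolpert}]\label{thm:C}
On the dense open set where no $a_j$ vanishes, $\wG=\frac12\sum_{j=1}^{n-3}da_j\wedge d\sigma_j$.
\end{thmx}

Theorem~\ref{thm:B} contains the other two. Its difficulty is that $\sqrt{a_j}$ is not differentiable, and $\sigma_j$ is not even continuous, where $\Delta_j$ collapses. The proof in \cite{Mar21}, which is the only one we know of, treats in turn surjectivity, injectivity, continuity, $C^1$ regularity and the rank of the differential. It distinguishes cases according to the runs of collapsed triangles and uses computer algebra.

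We replace these five steps by one construction. The shared vertices of the chain lie on a broken geodesic made of one side of each triangle. Transport these sides back to the starting point, so that they become complex numbers $w_0,\ldots,w_{n-3}$. This is an analytic change of variables, whether or not some sides have length zero. By the law of cosines, $|w_j|=\kappa_j\sqrt{a_j}$ for a positive analytic function $\kappa_j$ of the areas. The numbers $\overline{w}_j/\kappa_j$ turn out to be homogeneous coordinates of $\Cgot$. The construction can be run backwards, so both $\Cgot$ and its inverse are real-analytic. Two short evaluations of the cup product then identify the symplectic form. The second one also repairs a step of \cite{Mar21}, see Remark~\ref{rem:gap}.

Apart from plane hyperbolic geometry, we use only the standard descriptions of the Goldman form and of the volume, recalled in Section~\ref{sec:preliminaries}. No result of \cite{Mar21} or \cite{DT19} is assumed. In particular, that $\DT$ is nonempty, compact, connected and toric comes out of the proof.

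Several ingredients have precedents. The triangles of Section~\ref{sec:model} are those of \cite{DT19} and \cite[\S3]{Mar21}, and lifts to the universal cover of the circle are used in a similar way in \cite[\S1.2]{DT19}. Maret already compares $\sqrt{a_j}$ with a side length by the law of cosines, and reads $\gamma_j$ as an exterior angle of the broken geodesic \cite[\S5.3]{Mar21}. Our change of variables is a form of Cartan's development of a curve. Lemma~\ref{lem:twist} is a case of Goldman's theorem on twist flows \cite{Gol86}. Using a reflection to remove the remaining terms of the symplectic form is Wolpert's idea \cite{Wol85}, and Lemma~\ref{lem:reflection} is a hyperbolic analogue of results on unitary representations by Falbel and Wentworth \cite{FW06} and Schaffhauser \cite{Sch07}. For a cocycle proof of Wolpert's original formula, see Kawazumi \cite{Kaw24}.

\subsection{Organization of the paper}

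Section~\ref{sec:preliminaries} defines $\DT$ and $\wG$. Section~\ref{sec:model} constructs the chains of triangles and the torus action. Section~\ref{sec:coordinates} states Theorem~\ref{thm:B} precisely and deduces Theorems~\ref{thm:A} and~\ref{thm:C}. Section~\ref{sec:proof} proves it. Appendix~\ref{app:pants}, which is not needed for these theorems, treats pants decompositions that are not arranged in a row.

\section{Preliminaries}\label{sec:preliminaries}

Let $\Hyp$ be the Poincar\'e disc, with curvature $-1$. The Cayley transform identifies $\psl$ with $G\coloneqq\mathrm{PSU}(1,1)$ and preserves the trace form $\langle X,Y\rangle\coloneqq\tr(XY)$ on the Lie algebra $\mathfrak g$. We write $\rot_\theta(p)$ for the anti-clockwise rotation of angle $\theta$ about $p$. Thus
\[
R_\theta\coloneqq\rot_\theta(0)=\exp(\theta J),\qquad J\coloneqq\operatorname{diag}(\ii/2,-\ii/2),\qquad\langle J,J\rangle=-1/2.
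\]
The centre of an elliptic element and its angle, taken in $(0,2\pi)$, are analytic functions of that element. Analytic always means real-analytic.

Write $\pi_1(\Sigma_n)=\langle c_1,\ldots,c_n : c_1\cdots c_n=1\rangle$, where $c_i$ is a positive loop around the $i$th puncture, and set
\[
b_j\coloneqq(c_1\cdots c_{j+1})^{-1}=c_{j+2}\cdots c_n,\qquad -1\leq j\leq n-1.
\]
Then $b_{-1}=b_{n-1}=1$ and $c_i=b_{i-2}b_{i-1}^{-1}$, and $b_0,\ldots,b_{n-2}$ generate the group freely. The pants curves are $b_1,\ldots,b_{n-3}$.

Let $\Hom_\alpha$ be the set of representations $\phi$ with $\phi(c_i)=\rot_{\alpha_i}(C_i)$ for some points $C_i\in\Hyp$. Since $0<\lambda<2\pi$, the sum of the $\alpha_i$ is not a multiple of $2\pi$. So the $C_i$ are not all equal and $\phi$ has trivial centralizer. As usual, it follows that $\Hom_\alpha$ is an analytic submanifold of $G^n$ on which $G$ acts freely. The action is proper because the action on $\Hyp^n$ is. The \emph{relative character variety} is the analytic manifold $\Hom_\alpha/G$.

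\subsection{The Goldman form}

A path $\phi_t$ through $\phi$ in $\Hom_\alpha$ has a tangent cocycle $u(x)\coloneqq\frac{d}{dt}\big|_{0}\,\phi_t(x)\phi(x)^{-1}$. It satisfies $u(xy)=u(x)+x\cdot u(y)$, where $x$ acts by $\Ad_{\phi(x)}$, and there are $\xi_i\in\mathfrak g$ with
\begin{equation}\label{eq:xi}
u(c_i)=\xi_i-c_i\cdot\xi_i.
\end{equation}
The \emph{Goldman form} \cite{Gol84,GHJW97} is the closed $2$-form on $\Hom_\alpha/G$ given by the cup product. Explicitly \cite[\S3.3]{CJK20}, for a second tangent cocycle $v$ and any choice of the $\xi_i$,
\[
\wG(u,v)=\sum_{i=1}^n\Big(\big\langle u(c_1\cdots c_{i-1}),(c_1\cdots c_{i-1})\cdot v(c_i)\big\rangle+\big\langle\xi_i,v(c_i)\big\rangle\Big).
\]

\begin{lem}\label{lem:form}
We have $\wG(u,v)=\sum_{j=0}^{n-2}\langle\xi_{j+2}-\xi_{j+1},v(b_j)\rangle$.
\end{lem}

\begin{proof}
As $c_1\cdots c_{i-1}=b_{i-2}^{-1}$, the $i$th summand above is $\langle\xi_i-u(b_{i-2}),v(c_i)\rangle$. The relation $b_{i-2}=c_ib_{i-1}$ gives
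\[
v(c_i)=v(b_{i-2})-c_i\cdot v(b_{i-1}),\qquad\xi_i-u(b_{i-2})=c_i\cdot\big(\xi_i-u(b_{i-1})\big).
\]
So the summand equals $\langle\xi_i-u(b_{i-2}),v(b_{i-2})\rangle-\langle\xi_i-u(b_{i-1}),v(b_{i-1})\rangle$. The terms $\langle u(b_j),v(b_j)\rangle$ cancel in the sum over $i$.
\end{proof}

\subsection{Volume and the Deroin--Tholozan component}

The universal cover $\widetilde G$ acts by increasing homeomorphisms on the universal cover $\R$ of $\partial\Hyp=\R/2\pi\Z$. Let $\theta\mapsto\Rot_\theta(p)$ be the one-parameter subgroup of $\widetilde G$ that lifts $\theta\mapsto\rot_\theta(p)$. The element $\Rot_\theta(p)$ is conjugate to the translation $x\mapsto x+\theta$, and $\zeta\coloneqq\Rot_{2\pi}(p)$ is the central translation by $2\pi$. For $\phi\in\Hom_\alpha$, the equation
\[
\Rot_{\alpha_1}(C_1)\cdots\Rot_{\alpha_n}(C_n)=\zeta^{\eu(\phi)}
\]
defines a locally constant integer $\eu(\phi)$, the \emph{relative Euler class}.

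By \cite[Theorem~12]{BIW10}, the \emph{volume} of $\phi$ is minus the sum of the translation numbers of the $\widetilde\phi(c_i)$, for any homomorphism $\widetilde\phi$ to $\widetilde G$ lifting $\phi$. In other words, $\vol(\phi)=2\pi\eu(\phi)-\sum_i\alpha_i$.

\begin{dfn}
A representation $\phi\in\Hom_\alpha$ is \emph{Deroin--Tholozan} if $\vol(\phi)=-\lambda$, that is, if $\eu(\phi)=n-1$. The conjugacy classes of these representations form the open and closed subset $\DT$ of $\Hom_\alpha/G$.
\end{dfn}

Put $\delta_i\coloneqq2\pi-\alpha_i$, so that $\delta_1+\ldots+\delta_n+\lambda=2\pi$. In terms of the lifts $D_i\coloneqq\Rot_{\delta_i}(C_i)$ of the $\phi(c_i)^{-1}$, being Deroin--Tholozan means that
\begin{equation}\label{eq:DT}
D_n\cdots D_1=\zeta.
\end{equation}

\section{The polygonal model}\label{sec:model}

\subsection{One pair of pants}

Let $\theta_1,\theta_2,\theta_3\in(0,2\pi)$ and $A\coloneqq2\pi-\theta_1-\theta_2-\theta_3$. We call $(p_1,p_2,p_3)\in\Hyp^3$ a \emph{triangle of type} $(\theta_1,\theta_2,\theta_3)$ if either
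\begin{itemize}
\item $A>0$ and the points form a clockwise triangle with interior angle $\theta_i/2$ at $p_i$, or
\item $A=0$ and $p_1=p_2=p_3$.
\end{itemize}
Such a triangle exists, and is unique up to $G$, whenever $A\geq0$. Its area is $A/2$. For $\ell\coloneqq d(p_1,p_3)$, the law of cosines gives
\[
\cos\tfrac{\theta_2}2=-\cos\tfrac{\theta_1}2\cos\tfrac{\theta_3}2+\sin\tfrac{\theta_1}2\sin\tfrac{\theta_3}2\cosh\ell
=\cos\tfrac{\theta_2+A}2+2\sin\tfrac{\theta_1}2\sin\tfrac{\theta_3}2\sinh^2\tfrac\ell2.
\]
Hence, also when $A=0$,
\begin{equation}\label{eq:side}
\sinh^2\frac\ell2=\frac{\sin(A/4)\sin(\theta_2/2+A/4)}{\sin(\theta_1/2)\sin(\theta_3/2)}.
\end{equation}

\begin{lem}\label{lem:triangle}
The equality $\Rot_{\theta_3}(p_3)\Rot_{\theta_2}(p_2)\Rot_{\theta_1}(p_1)=\zeta$ holds if and only if $(p_1,p_2,p_3)$ is a triangle of type $(\theta_1,\theta_2,\theta_3)$.
\end{lem}

\begin{proof}
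Let $r_i\coloneqq\rot_{\theta_i}(p_i)$. We first solve $r_3r_2r_1=1$ in $G$. If two centres agree then so does the third, and for equal centres the lemma is clear. Otherwise, let $\tau$ be the reflection in the line $p_1p_2$. Write $r_1=\tau\tau_1$ and $r_2=\tau_2\tau$, where $\tau_i$ is the reflection in another line through $p_i$. Then $r_3=\tau_1\tau_2$, so these two lines cross at $p_3$. The solutions with distinct centres therefore correspond exactly to non-degenerate triangles, each $r_i$ being the product of the reflections in the two sides at $p_i$. The interior angles are $\theta_i/2$ if the triangle is clockwise, and $\pi-\theta_i/2$ if it is not.

The lifted product is some $\zeta^m$. By continuity, $m$ does not change as the triangle is shrunk to a point. In the limit the interior angles add up to $\pi$ and $2\pi m=\theta_1+\theta_2+\theta_3$. So $m=1$ for clockwise triangles and $m=2$ for the others.
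\end{proof}

\subsection{The general case}\label{sec:general}

Let $\phi$ be Deroin--Tholozan and $0\leq j\leq n-2$. Every $D_i$ moves every point of $\R$ to the right. By \eqref{eq:DT}, the lift $E_j\coloneqq D_{j+1}\cdots D_1$ of $\phi(b_j)$ therefore satisfies
\[
x<E_j(x)<x+2\pi\qquad\text{for all }x\in\R.
\]
So $\phi(b_j)$ fixes no point of $\partial\Hyp$ and is elliptic, and $E_j=\Rot_{\beta_j}(B_j)$ for some $B_j\in\Hyp$ and $\beta_j\in(0,2\pi)$. At the two ends, $(B_0,\beta_0)=(C_1,\delta_1)$ and $(B_{n-2},\beta_{n-2})=(C_n,2\pi-\delta_n)$.

For $0\leq j\leq n-3$, Lemma~\ref{lem:triangle} shows that the relation $E_{j+1}=D_{j+2}E_j$ is equivalent to
\begin{equation}\label{eq:chain}
\Delta_j\coloneqq(B_j,C_{j+2},B_{j+1})\text{ is a triangle of type }(\beta_j,\delta_{j+2},2\pi-\beta_{j+1}).
\end{equation}
These triangles form the \emph{chain} of $\phi$. Twice the area of $\Delta_j$ is $a_j=\beta_{j+1}-\beta_j-\delta_{j+2}$. Summing, we find that $a=(a_0,\ldots,a_{n-3})$ lies in the simplex $\Lambda\coloneqq\{a_j\geq0,\ \sum_ja_j=\lambda\}$ and that
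\begin{equation}\label{eq:beta}
\beta_j=\beta_j(a)\coloneqq\delta_1+\ldots+\delta_{j+1}+a_0+\ldots+a_{j-1}.
\end{equation}
For every $a\in\Lambda$ we have $\delta_1=\beta_0(a)<\ldots<\beta_{n-2}(a)=2\pi-\delta_n$. Consequently
\[
\kappa_j(a)\coloneqq\left(\frac{\sin(a_j/4)}{a_j}\cdot\frac{\sin(\delta_{j+2}/2+a_j/4)}{\sin(\beta_j(a)/2)\sin(\beta_{j+1}(a)/2)}\right)^{1/2}
\]
is positive and analytic on a neighbourhood of the closed simplex $\Lambda$. The first factor is understood to be $1/4$ at $a_j=0$.

\begin{lem}\label{lem:model}
The map $\phi\mapsto(a,B_0,\ldots,B_{n-2})$ is a bijection from the Deroin--Tholozan representations onto the set of points of $\Lambda\times\Hyp^{n-1}$ that satisfy
\begin{equation}\label{eq:length}
\sinh\big(d(B_j,B_{j+1})/2\big)=\kappa_j(a)\sqrt{a_j},\qquad0\leq j\leq n-3.
\end{equation}
Its inverse is given by $\phi(b_j)=\rot_{\beta_j(a)}(B_j)$.
\end{lem}

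\begin{proof}
Equation \eqref{eq:length} is \eqref{eq:side} for $\Delta_j$, and $\phi$ is determined by the $\phi(b_j)$. Conversely, take a solution of \eqref{eq:length}. Set $\beta_j\coloneqq\beta_j(a)$ and $E_j\coloneqq\Rot_{\beta_j}(B_j)$. The points $B_j$ and $B_{j+1}$ are at the distance prescribed by \eqref{eq:side}, so some point $C_{j+2}$ satisfies \eqref{eq:chain}. Then $D_{j+2}=E_{j+1}E_j^{-1}$. With $C_1\coloneqq B_0$ and $C_n\coloneqq B_{n-2}$ we also have $D_1=E_0$ and $D_n=\zeta E_{n-2}^{-1}$. The product \eqref{eq:DT} telescopes, so the $C_i$ define a Deroin--Tholozan representation. It has the given $B_j$ and $\beta_j$, hence the given $a$.
\end{proof}

\subsection{The torus action}

For $1\leq j\leq n-3$, the \emph{twist} $\Phi_j^t$ conjugates $\phi(c_{j+2}),\ldots,\phi(c_n)$ by $\rot_t(B_j)$ and leaves the other generators alone. The result is a representation because this rotation commutes with $\phi(b_j)$. It is Deroin--Tholozan because $\eu$ is locally constant. For $\theta\in\T^{n-3}\coloneqq(\R/2\pi\Z)^{n-3}$, set
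\begin{equation}\label{eq:action}
\theta\cdot[\phi]\coloneqq\big[\Phi_1^{\theta_1}\Phi_2^{\theta_2-\theta_1}\cdots\Phi_{n-3}^{\theta_{n-3}-\theta_{n-4}}\phi\big],\qquad\mu\coloneqq\frac1{2\lambda}(a_1,\ldots,a_{n-3}).
\end{equation}
These are the torus action and the moment map of \cite[\S3.3]{Mar21}. We do not need to know beforehand that the action is Hamiltonian, as this follows from Theorem~\ref{thm:main}.

\section{Complex projective coordinates}\label{sec:coordinates}

\subsection{Definition of the map}

Write $\angle(r,r')\in\R/2\pi\Z$ for the anti-clockwise angle from a ray $r$ to a ray $r'$ with the same origin. Given $1\leq j\leq n-3$, let $k$ be the largest index with $k<j$ and $a_k>0$. Following \cite[\S4.1]{Mar21}, we set
\[
\gamma_j\coloneqq\begin{cases}
0&\text{if there is no such }k,\\
\delta_{j+2}/2&\text{if $k$ exists and }a_j=0,\\
\angle\big(\overrightarrow{B_jC_{j+2}},\overrightarrow{B_jC_{k+2}}\big)&\text{if $k$ exists and }a_j>0.
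\end{cases}
\]
In the last case $B_j=B_{k+1}$, so the two rays follow sides of $\Delta_j$ and $\Delta_k$. With $\sigma_0\coloneqq0$ and $\sigma_j\coloneqq\gamma_1+\ldots+\gamma_j$, define
\[
\Cgot\colon\DT\to\CP^{n-3},\qquad[\phi]\mapsto\big[\sqrt{a_0}e^{\ii\sigma_0}:\ldots:\sqrt{a_{n-3}}e^{\ii\sigma_{n-3}}\big].
\]

The torus $\T^{n-3}$ acts on $\CP^{n-3}$ by $\theta\cdot[z]\coloneqq[z_0:e^{-\ii\theta_1}z_1:\ldots:e^{-\ii\theta_{n-3}}z_{n-3}]$. For the Fubini--Study form $\wFS$ of volume $\pi^{n-3}/(n-3)!$, this action has the moment map $\nu$ with components $\nu_j\coloneqq|z_j|^2/(2|z|^2)$. Where no coordinate vanishes, $\wFS=\sum_{j=1}^{n-3}d\nu_j\wedge d\arg(z_j/z_0)$.

\begin{thm}[Theorem~\ref{thm:B}]\label{thm:main}
The map $\Cgot$ is a $\T^{n-3}$-equivariant analytic diffeomorphism. It satisfies $\mu=\nu\circ\Cgot$ and $\wG=\lambda\,\Cgot^*\wFS$.
\end{thm}

\subsection{A Wolpert-type formula}

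Let $\DTreg$ be the open set where all the $a_j$ are positive. The angles $\gamma_j$ are analytic there. By \eqref{eq:beta} we have $da_j+\ldots+da_{n-3}=-d\beta_j$. The definition of $\Cgot$ alone therefore gives, on $\DTreg$,
\begin{equation}\label{eq:pullback}
\lambda\,\Cgot^*\wFS=\frac12\sum_{j=1}^{n-3}da_j\wedge d\sigma_j=\frac12\sum_{j=1}^{n-3}d\gamma_j\wedge d\beta_j.
\end{equation}
So Theorem~\ref{thm:main} has the following immediate consequence.

\begin{cor}[Theorems~\ref{thm:A} and~\ref{thm:C}]\label{cor:wolpert}
The set $\DTreg$ is dense, and $(a,\sigma)$ maps it diffeomorphically onto $\mathring\Lambda\times\T^{n-3}$. In these coordinates the torus acts by $\sigma\mapsto\sigma-\theta$, and
\[
\wG=\frac12\sum_{j=1}^{n-3}da_j\wedge d\sigma_j=\frac12\sum_{j=1}^{n-3}d\gamma_j\wedge d\beta_j.
\]
In particular these $2$-forms do not depend on the pants decomposition.
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

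\subsection{Diffeomorphism property}

For $w\in\C$, let
\[
T(w)\coloneqq\pm\begin{pmatrix}\sqrt{1+|w|^2}&w\\ \overline w&\sqrt{1+|w|^2}\end{pmatrix}\in G.
\]
This transvection moves $0$ in the direction of $w$, by the distance $\ell$ with $\sinh(\ell/2)=|w|$. The map $w\mapsto T(w)0=w/\sqrt{1+|w|^2}$ is an analytic diffeomorphism $\C\to\Hyp$. Moreover $T(w)^{-1}=T(-w)$ and $R_tT(w)R_{-t}=T(e^{\ii t}w)$.

To $(w_0,\ldots,w_{n-3})\in\C^{n-2}$ we associate frames $g_j\in G$ and points $B_j\in\Hyp$ by
\begin{equation}\label{eq:development}
g_0\coloneqq1,\qquad g_{j+1}\coloneqq g_jT(w_j),\qquad B_j\coloneqq g_j0.
\end{equation}
The frames are parallel along the broken geodesic $B_0B_1\cdots B_{n-2}$. Conversely, for any points $B_0=0,B_1,\ldots,B_{n-2}$, the equations $T(w_j)0=g_j^{-1}B_{j+1}$ determine $w_0,w_1,\ldots$ one after the other, analytically. So $w\mapsto(B_1,\ldots,B_{n-2})$ is an analytic diffeomorphism $\C^{n-2}\to\Hyp^{n-2}$. It has two properties.
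\begin{enumerate}
\item[(a)] $|w_j|=\sinh\big(d(B_j,B_{j+1})/2\big)$.
\item[(b)] Multiplying $w_j,\ldots,w_{n-3}$ by $e^{\ii t}$ rotates $B_j,\ldots,B_{n-2}$ about $B_j$ by the angle $t$ and fixes the other points. Indeed, for $k\geq j$ it replaces $g_k$ by $(g_jR_tg_j^{-1})g_kR_{-t}$.
\end{enumerate}

Let $N$ be the set of Deroin--Tholozan representations with $B_0=0$. The map $\phi\mapsto B_0$ is $G$-equivariant, hence a submersion. So $N$ is an analytic manifold, and $\DT$ is its quotient by the free action of the circle $\{R_t\}$. For $\phi\in N$, let $w$ correspond to the points $B_j$ of $\phi$, and define
\[
Z(\phi)\coloneqq(z_0,\ldots,z_{n-3}),\qquad z_j\coloneqq\overline{w}_j/\kappa_j(a).
\]

\begin{prop}\label{prop:sphere}
The map $Z$ is an analytic diffeomorphism from $N$ onto the sphere $S\coloneqq\{z\in\C^{n-2}:|z|^2=\lambda\}$. It induces an analytic diffeomorphism $\DT\to\CP^{n-3}$.
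\end{prop}

\begin{proof}
By (a), condition \eqref{eq:length} reads $|z_j|^2=a_j$. So Lemma~\ref{lem:model} says that $Z$ is a bijection onto $S$, with inverse
\[
a_j=|z_j|^2,\qquad w_j=\kappa_j(a)\overline z_j,\qquad\phi(b_j)=g_jR_{\beta_j(a)}g_j^{-1}.
\]
The formulas in both directions are analytic. By (b) with $j=0$, conjugating $\phi$ by $R_t$ multiplies $Z(\phi)$ by $e^{-\ii t}$. We may therefore pass to the quotients.
\end{proof}

\begin{lem}\label{lem:identification}
The diffeomorphism induced by $Z$ is $\Cgot$.
\end{lem}

\begin{proof}
Let $\phi\in N$. For $a_j>0$ put $\psi_j\coloneqq\arg w_j$, so that $z_j=\sqrt{a_j}e^{-\ii\psi_j}$. We must show that $\sigma_j+\psi_j$ is the same for all these $j$.

Measure directions at each $B_j$ in the frame $g_j$, that is, after moving $B_j$ to $0$ by $g_j^{-1}$. Suppose $a_j>0$. We have $g_j^{-1}B_{j+1}=T(w_j)0$ and $g_{j+1}^{-1}B_j=T(-w_j)0$. So the side $B_jB_{j+1}$ leaves $B_j$ in the direction $\psi_j$ and leaves $B_{j+1}$ in the direction $\psi_j+\pi$. By \eqref{eq:chain}, the third vertex $C_{j+2}$ is seen
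\begin{equation}\label{eq:directions}
\text{from $B_j$ in the direction }\psi_j+\beta_j/2,\qquad\text{from $B_{j+1}$ in the direction }\psi_j+\beta_{j+1}/2.
\end{equation}
Now let $k<j$ be consecutive indices of positive area. For $k<l<j$ we have $w_l=0$ and $\gamma_l=\delta_{l+2}/2=(\beta_{l+1}-\beta_l)/2$. In particular $g_{k+1}=g_j$, so \eqref{eq:directions} gives $\gamma_j=\psi_k-\psi_j+(\beta_{k+1}-\beta_j)/2$. Adding up, $\sigma_j-\sigma_k=\psi_k-\psi_j$.
\end{proof}

\subsection{Equivariance property}

\begin{prop}\label{prop:equivariance}
The twist $\Phi_j^t$ multiplies $z_j,\ldots,z_{n-3}$ by $e^{-\ii t}$ and fixes the other coordinates. The map $\Cgot$ is equivariant and $\mu=\nu\circ\Cgot$.
\end{prop}

\begin{proof}
The twist fixes $\phi(b_k)$ for $k\leq j$ and conjugates it by $\rot_t(B_j)$ for $k\geq j$. It thus preserves all the $\beta_k$, hence $a$, and moves the points $B_k$ as in (b). This proves the first claim. By \eqref{eq:action}, $\theta$ then fixes $z_0$ and multiplies $z_k$ by $e^{-\ii\theta_k}$ for $k\geq1$. Finally, $\nu_j\circ\Cgot=a_j/(2\lambda)=\mu_j$.
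\end{proof}

\subsection{Symplectomorphism property}

Let $X_j$ be the vector field on $\DT$ that generates $\Phi_j^t$.

\begin{lem}\label{lem:twist}
We have $\wG(X_j,\cdot)=-\frac12d\beta_j$.
\end{lem}

\begin{proof}
Let $J_j\coloneqq\Ad_{g_j}J$ be the generator of the rotations about $B_j$. For $X_j$, we can take $\xi_i=0$ when $i\leq j+1$ and $\xi_i=J_j$ when $i\geq j+2$ in \eqref{eq:xi}. Lemma~\ref{lem:form} gives $\wG(X_j,v)=\langle J_j,v(b_j)\rangle$. Differentiating $\phi(b_j)=g_jR_{\beta_j}g_j^{-1}$ yields $v(b_j)=d\beta_j(v)J_j+Y-b_j\cdot Y$ for some $Y\in\mathfrak g$. As $b_j$ fixes $J_j$, the pairing equals $\langle J,J\rangle\,d\beta_j(v)$.
\end{proof}

Let $s(p)\coloneqq\overline p$ be the reflection of $\Hyp$ in the real diameter.

\begin{lem}\label{lem:reflection}
Let $L\subset\Hom_\alpha$ be a submanifold on which every $\phi(b_j)s$ is a reflection. Then $\wG$ pulls back to zero on $L$.
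\end{lem}

\begin{proof}
Take a path $\phi_t$ in $L$ with tangent cocycle $u$, and put $s_j(t)\coloneqq\phi_t(b_j)s$ for $-1\leq j\leq n-1$. Then $\phi_t(c_i)=s_{i-2}(t)s_{i-1}(t)$. So the axes of these two reflections cross at the oriented angle $\alpha_i/2$, whatever the value of $t$. The pair of axes thus moves rigidly: some smooth path $h_i(t)$ in $G$ with $h_i(0)=1$ conjugates $s_{i-2}(0)$ to $s_{i-2}(t)$ and $s_{i-1}(0)$ to $s_{i-1}(t)$. The vectors $\xi_i\coloneqq h_i'(0)$ satisfy \eqref{eq:xi}. Writing $s_j=s_j(0)$, they also satisfy
\[
u(b_j)=(1-\Ad_{s_j})\xi_{j+1}=(1-\Ad_{s_j})\xi_{j+2},\qquad0\leq j\leq n-2.
\]
So the involution $\Ad_{s_j}$ fixes $\xi_{j+2}-\xi_{j+1}$ and negates $u(b_j)$. In the same way it negates $v(b_j)$ for any other cocycle $v$ tangent to $L$. It preserves the trace form, which is a multiple of the Killing form. Hence every term in Lemma~\ref{lem:form} vanishes.
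\end{proof}

\begin{prop}\label{prop:symplectic}
We have $\wG=\lambda\,\Cgot^*\wFS$.
\end{prop}

\begin{proof}
Since $\Cgot$ is a diffeomorphism, $\DTreg$ is dense and it is enough to work there. The functions $\beta_j,\gamma_j$ with $1\leq j\leq n-3$ identify this set with the product of an open simplex and a torus. By Proposition~\ref{prop:equivariance}, $X_j=-\partial/\partial\gamma_j$. By Lemma~\ref{lem:twist} and \eqref{eq:pullback}, every $X_j$ lies in the kernel of $\eta\coloneqq\wG-\lambda\,\Cgot^*\wFS$. So
\[
\eta=\sum_{j<k}f_{jk}\,d\beta_j\wedge d\beta_k,
\]
and the $f_{jk}$ do not depend on $\gamma$ because $\eta$ is closed. It therefore suffices to show that $\eta$ pulls back to zero on the section $\{\gamma=0\}$.

The form \eqref{eq:pullback} does. As for $\wG$, the section is parametrized by the representations $Z^{-1}(z)$ with all $z_j$ real and positive. For these the $g_j$ are real matrices, so they commute with $s$. Then $\phi(b_j)s=g_j(R_{\beta_j}s)g_j^{-1}$ is a reflection, and Lemma~\ref{lem:reflection} applies.
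\end{proof}

Lemma~\ref{lem:identification} and Propositions~\ref{prop:sphere}, \ref{prop:equivariance} and~\ref{prop:symplectic} establish Theorem~\ref{thm:main}.

\begin{rem}\label{rem:gap}
In \cite[\S5.5]{Mar21}, Proposition~\ref{prop:symplectic} is deduced from the assertion that the symplectic form of a toric manifold is determined by the action and the moment map. That assertion fails in dimension at least four. For example, on $\CP^2$ the form $\wFS+\varepsilon\,d\nu_1\wedge d\nu_2$ is symplectic for small $\varepsilon$ and has the moment map $\nu$ for the same action. For $n\geq5$ an argument is thus needed to exclude the terms $f_{jk}$, and Lemma~\ref{lem:reflection} provides it.
\end{rem}

\appendix

\section{Arbitrary pants decompositions}\label{app:pants}

It is stated in \cite[\S3]{Mar21} that other pants decompositions can be handled by the same construction. The details have so far been developed only for rows of pants, see \cite[\S2.2]{FM23} and \cite[\S3.1]{BM26}. We show that the proof above covers the general case.

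Root the dual tree of a pants decomposition at a puncture and draw it in the plane. After relabelling the punctures, this gives generators $c_1,\ldots,c_n$ and a binary tree of intervals $I\subset\{2,\ldots,n\}$ with the following properties. The root is $I_0=\{2,\ldots,n\}$ and the leaves are the singletons. Each of the $n-2$ intervals that is not a leaf, called a \emph{node}, splits into a left part $I'$ and a right part $I''$. If $c_I$ is the ordered product of the $c_i$ with $i\in I$, the pair of pants of the node $I$ is bounded by $c_I$, $c_{I'}$ and $c_{I''}$. Neither the volume nor $\wG$ depends on the choice of generators.

For $I=\{p,\ldots,q\}$, put $D_I\coloneqq D_q\cdots D_p$. Permuting \eqref{eq:DT} cyclically and arguing as in Section~\ref{sec:general}, we get $D_I=\Rot_{2\pi-\beta_I}(B_I)$ with $\beta_I\in(0,2\pi)$, and so $\phi(c_I)=\rot_{\beta_I}(B_I)$. By Lemma~\ref{lem:triangle}, the relation $D_I=D_{I''}D_{I'}$ says that $\Delta_I\coloneqq(B_I,B_{I'},B_{I''})$ has type $(\beta_I,2\pi-\beta_{I'},2\pi-\beta_{I''})$. If $a_I$ is twice its area, then
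\begin{equation}\label{eq:beta-tree}
\beta_K=2\pi-\sum_{i\in K}\delta_i-\sum_{I\subset K}a_I,\qquad\sum_Ia_I=\lambda,
\end{equation}
where $I$ runs over nodes. Suppose that all the $a_I$ are positive, and let $K$ be a node with parent $I$. Let $\gamma_K$ be the angle at $B_K$ from the ray towards $B_{K'}$ to the ray towards the vertex that precedes $B_K$ in $\Delta_I$. Set $\sigma_{I_0}\coloneqq0$ and $\sigma_K\coloneqq\sigma_I+\gamma_K$. When every $I'$ is a singleton, these are the functions of Section~\ref{sec:coordinates}.

\begin{thm}
The map $[\sqrt{a_I}e^{\ii\sigma_I}]_I$ is defined on a dense open set and extends to an analytic diffeomorphism $\DT\to\CP^{n-3}$ that pulls $\lambda\,\wFS$ back to $\wG$. The twist that conjugates the $\phi(c_i)$ with $i\in K$ by $\rot_t(B_K)$ multiplies the coordinates indexed by $I\subset K$ by $e^{-\ii t}$.
\end{thm}

\begin{proof}
\emph{Diffeomorphism.} By \eqref{eq:side} and \eqref{eq:beta-tree}, there is a positive analytic function $\kappa_I'$ on the closed simplex with $\sinh(d(B_I,B_{I'})/2)=\kappa_I'(a)\sqrt{a_I}$. Define $\kappa_I''$ likewise for $I''$. Replace \eqref{eq:development} by
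\[
g_{I_0}\coloneqq1,\qquad g_{I''}\coloneqq g_I\,T(\kappa_I''\overline z_I),\qquad g_{I'}\coloneqq g_I\,R_{\beta_I/2}\,T(\kappa_I'\overline z_I)\,R_{\pi-\beta_{I'}/2}.
\]
Given $\phi\in N$, go down the tree from the root. The condition $g_{I''}0=B_{I''}$ determines $z_I$ analytically, with $|z_I|^2=a_I$, and then $g_{I'}0=B_{I'}$ by the shape of $\Delta_I$. Conversely, given $z\in S$, put $a_I\coloneqq|z_I|^2$ and define the $\beta_I$ by \eqref{eq:beta-tree}. The points $B_I\coloneqq g_I0$ form triangles of the required types, since two sides and the angle between them are correct. Lemma~\ref{lem:triangle} then gives \eqref{eq:DT} with $C_1=0$ and $C_i=B_{\{i\}}$ for $i\geq2$. So $\phi\mapsto z$ is an analytic diffeomorphism $N\to S$.

Let $\psi_I\coloneqq\arg\overline z_I$. In the frame $g_K$, the two rays that define $\gamma_K$ have directions $\psi_K+\beta_K/2$ and $\psi_I+\beta_K/2$. This follows as in \eqref{eq:directions}, except for the second ray when $K=I'$, where it follows from $g_K^{-1}B_I=R_{\beta_K/2-\pi}T(-\kappa_I'\overline z_I)0$. Hence $\gamma_K=\psi_I-\psi_K$, and $[z]$ extends the given map.

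\emph{Twists.} Multiplying the $z_I$ with $I\subset K$ by $e^{-\ii t}$ replaces $g_I$ by $\rot_t(B_K)g_IR_{-t}$ for $I\subset K$ and fixes the other frames. This is the twist along $c_K$. For $K=I_0$ it is conjugation by $R_t$, so $z$ descends to a diffeomorphism $\DT\to\CP^{n-3}$.

\emph{Symplectic form.} Let $X_K$ generate the twist for $K=\{p,\ldots,q\}$, and let $J_K\coloneqq\Ad_{g_K}J$. Take $\xi_i=J_K$ for $i\in K$ and $\xi_i=0$ otherwise. Since $b_{p-2}=c_Kb_{q-1}$ and $c_K$ fixes $J_K$, we get as in Lemma~\ref{lem:twist}
\[
\wG(X_K,v)=\langle J_K,v(b_{p-2})-v(b_{q-1})\rangle=\langle J_K,v(c_K)\rangle=-\tfrac12d\beta_K(v).
\]
Also $\sum_Ida_I\wedge d\sigma_I=\sum_{K\neq I_0}d\gamma_K\wedge d\beta_K$ by \eqref{eq:beta-tree}. The proof of Proposition~\ref{prop:symplectic} therefore applies, provided every $\phi(b_j)s$ is a reflection when $z$ is real.

For real $z$, consider the reflections $s_I^+\coloneqq g_Isg_I^{-1}$ and $s_I^-\coloneqq(g_IR_{\beta_I/2})s(g_IR_{\beta_I/2})^{-1}$, whose product $s_I^-s_I^+$ is $\phi(c_I)$. As $s$ commutes with $R_\pi$ and with $T(w)$ for real $w$, we have $s_{I''}^+=s_I^+$ and $s_{I'}^-=s_I^-$. The relation $c_I=c_{I'}c_{I''}$ then forces $s_{I'}^+=s_{I''}^-$. Hence $s_{\{i\}}^+=s_{\{i+1\}}^-$ for $2\leq i<n$, and $s_{\{n\}}^+=s$. The product $\phi(b_j)s=\phi(c_{j+2})\cdots\phi(c_n)s$ thus telescopes to the reflection $s_{\{j+2\}}^-$ for $0\leq j\leq n-2$.
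\end{proof}

\end{document}
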